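# Three limit cycles in the Holling IV model with Allee effect: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arsie, Kottegoda and Shan proved that a predator–prey model with Holling type IV response and an Allee effect has Hopf bifurcations of codimension three, and of no higher codimension. We give a self-contained proof that can be checked by hand. The codimension is read off by differentiating the prey nullcline with respect to a potential. Existence and transversality reduce to the simple zero of one monotone function. A similar choice of coordinates gives short derivations of their codimension-three Bogdanov–Takens unfolding and their nilpotent saddle normal form.

## 1. Results and previous work

Consider
$$
\dot x=p(x)\,(G(x)-y),\qquad \dot y=y\,(p(x)-d), \tag{1}
$$
where
$$
q=ax^2+bx+1,\qquad p=x/q,\qquad G=(x-A)(K-x)\,q .
$$
The parameters are *admissible* if $a,d,K>0$, $b>-2\sqrt a$ and $|A|<K$. The Allee effect is weak for $A<0$ and strong for $A>0$.

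For $d<d_m:=1/(b+2\sqrt a)$, the equation $p(x)=d$ has two roots $0<\alpha<\beta$, with $\alpha\beta=1/a$. If $A<\alpha<K$, then $E_\alpha=(\alpha,G(\alpha))$ is a positive equilibrium. Put $k=\alpha/\beta=a\alpha^2\in(0,1)$ and $G_j=G^{(j)}(\alpha)$, and define
$$
L_0=G_1,\quad L_1=2G_2+\alpha(1-k)G_3,\quad L_2=3(2+3k)G_3+5\alpha G_4,\quad L_3=G_4 .
$$
In our model $L_3=-24a<0$.

Let $P$ be the return map at a focus, and let $V_j$ be the coefficient of $r^{2j+1}$ in $P(r)-r$. As in [1], the Hopf bifurcation has *codimension $n$* when the equilibrium is a weak focus of order $n$, that is, when $P(r)-r$ vanishes to order exactly $2n+1$. It is *generically unfolded* if $(V_0,\dots,V_{n-1})$ has rank $n$ as a function of the parameters.

**Theorem 1** (main theorem; [1, Theorem 4.3, its proof, and Remark 4.4]).

(a) *If $L_0\ne0$, then $E_\alpha$ is hyperbolic. Otherwise its order as a weak focus is the least $n$ with $L_n\neq0$, and it is stable exactly when $L_n<0$. At most $n\le3$ limit cycles bifurcate from it.*

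(b) *For every $a>0$ and every sufficiently small $|A|$, there are admissible values of $(K,d,b)$, analytic in $A$, at which $E_\alpha$ has order three and is generically unfolded by $(K,d,b)$. Arbitrarily near these values, system (1) has three hyperbolic limit cycles, two of them stable.*

In [1] the conditions are written in terms of $\mu_2=-2/(3\alpha(1-k))$. They agree with ours:
$$
L_1=0\iff G_2=\frac{G_3}{3\mu_2},\qquad
L_2=0\iff G_3=\frac{40a\alpha}{2+3k}=\frac{40a\mu_2\alpha^2}{5\mu_2\alpha+2}.
$$

We also reprove the companion theorem on the cusp. Let $x_0=1/\sqrt a$, suppose $\ell:=K\sqrt a\in(1,\sqrt3)$, and put
$$
A^*=x_0\,\frac{3-2\ell}{2-\ell},\qquad b^*=-\sqrt a\,\frac{\ell^2-4\ell+5}{\ell^2-3\ell+3}.
$$

**Theorem 2** ([1, Theorems 3.1, 3.3 and 3.5]). *For $A=A^*$ and $d=d_m$, the point $(x_0,G(x_0))$ is a cusp of order two if $b\ne b^*$, and of order three if $b=b^*$. For small $\epsilon=(b-b^*,\,A-A^*,\,d-d_m(b^*))$, local changes of coordinates and time, analytic in all variables, bring (1) to*
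$$
\dot X=Y,\qquad \dot Y=\eta_1+\eta_2Y+\eta_3XY+X^2-X^3Y+R, \tag{2}
$$
*where $R=O(\epsilon)X^3+O(\epsilon)Y^2+O(|X,Y|^5)$, $\eta(0)=0$, and $\det(\partial\eta/\partial\epsilon)(0)\ne0$.*

Dumortier, Roussarie and Sotomayor [2] proved that such a family is topologically equivalent to the one with $R=0$. This is the sense in which [1] calls it a universal unfolding. We do not use their result in any proof.

### The previous proofs

The only earlier proofs of these theorems that I know are those of [1].

For Theorem 1, the authors quote Han's criterion [3], expand an implicitly defined involution to order six, and expand its composition with $G$ to order seven. They locate a point of order three by the Poincaré–Miranda theorem on a rectangle with ten-digit corners. The sign of the transversality determinant is read from a plot.

For Theorem 2, they use seven successive transformations, two appendices, and an explicit $3\times3$ determinant.

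Both techniques are still used for related models [4]. Recent structural formulas treat the first Lyapunov coefficient [5] and the quadratic Bogdanov–Takens coefficients [6]. The theorems above require higher-order information.

### What is new

The theorems belong to [1]. The contribution here is the proofs.

- The upper bound in Theorem 1 needs no series inversion and no quoted focus criterion. It follows because a product of three positive increasing functions has positive derivative.
- Existence and transversality follow together from one exact scalar inequality. We also give points of order three in closed form.
- Theorem 2 uses two exact substitutions, and its determinant is triangular.

Some of the tools are classical. Splitting a Liénard nonlinearity into even and odd parts, and treating it as a function of the potential, goes back to Cherkas [7]. Lemma 3 is a version of Han's result [3], which we prove in full. Its zero count is the usual derivation–division argument [8]. The substitutions in Section 4 are exact versions of truncated ones used in [1].

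## 2. The prey coordinate is free

Define $H$, up to a constant, by $H'=1-d/p$. Let $\xi=\xi(x)$ be any analytic coordinate with $\xi'>0$. Multiplying (1) by the positive function $1/(p\,\xi')$ gives
$$
\dot\xi=G-y,\qquad \dot y=y\,H_\xi . \tag{3}
$$
Here $G$ and $H$ are regarded as functions of $\xi$. Each proof below starts from a convenient choice of $\xi$.

## 3. Proof of Theorem 1

We have
$$
H'=ad\,\frac{(x-\alpha)(\beta-x)}{x}.
$$
Normalize $H(\alpha)=0$. Since $H''(\alpha)>0$, we can choose $\xi$ so that $H=\xi^2$. Split $G$ into its even and odd parts in $\xi$:
$$
G=\Phi(H)+\xi\,\Psi(H),\qquad \Psi(H)=\psi_0+\psi_1H+\psi_2H^2+\cdots .
$$
All these objects depend analytically on the parameters.

With $y_0=G(\alpha)>0$, the linearization of (3) has trace $\psi_0$ and determinant $2y_0$. So $E_\alpha$ is hyperbolic unless $\psi_0=0$.

### 3.1. The return map

**Lemma 3.** *Let $n\ge1$, and suppose that $\psi_0=\dots=\psi_{n-1}=0\ne\psi_n$ at some parameter value. For nearby parameters and small $r$, the return map of the section $\{\xi=r>0,\ y=y_0\}$ satisfies*
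$$
\frac{P(r)-r}{r}=\sum_{j=0}^n\psi_j\,r^{2j}\,u_j , \tag{4}
$$
*where the $u_j$ are positive and analytic in $r$ and the parameters, including at $r=0$. The right side has at most $n$ small positive zeros, counted with multiplicity.*

*Proof.* The scalar equation $\mathrm dH/\mathrm dy=(\Phi(H)-y)/y$ is regular at $(0,y_0)$. It therefore has an analytic first integral $I(H,y)$ with $I(H,y_0)=H$. Near that point,
$$
I_H>0,\qquad (\Phi-y)I_H+yI_y=0 .
$$
Along (3) we have $\dot H=2\xi(\Phi-y+\xi\Psi)$ and $\dot y=2\xi y$. Hence $\dot I=2I_H\,\xi^2\Psi(\xi^2)$. Integrating over one turn, of duration $T$, gives
$$
P(r)^2-r^2=\int_0^{T}2I_H\,\xi^2\,\Psi(\xi^2)\,\mathrm dt .
$$

Write $\Psi=\sum_{j<n}\psi_jH^j+\psi_nH^n(1+O(H))$. The eigenvalues are non-real, so $T$, $\xi(t)/r$ and $P(r)/r$ are analytic up to $r=0$. Also $\xi(0)/r=1$. The $j$-th term thus contributes $\psi_jr^{2j+2}$ times a positive analytic function. Dividing by $r(P(r)+r)$ gives (4).

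Now divide the right side of (4) by $u_0$, differentiate in $r$, and divide by $r$. For small $r$, the result has the same form with one term fewer. After $n$ such steps only $\psi_n$ times a positive function remains. Rolle's theorem gives the bound. ∎

### 3.2. The coefficients $\psi_j$

**Lemma 4.** *For $0\le j\le3$ we have $\psi_j=\sum_{i\le j}c_{ji}L_i$, where the $c_{ji}$ are analytic in the parameters and $c_{jj}>0$.*

*Proof.* Hold $H$ fixed, and let $G$ range over all polynomials of degree at most four, modulo constants. The $\psi_j$ are linear forms in $G$, and $L_0,\dots,L_3$ are a basis of such forms. Write $\doteq$ for equality up to a positive constant independent of $G$. It suffices to show, by induction on $j$, that $\psi_j\doteq L_j$ whenever $L_0=\dots=L_{j-1}=0$.

Let
$$
D=\frac{\mathrm d}{\mathrm dH}=\frac1{2\xi}\frac{\mathrm d}{\mathrm d\xi}.
$$
If $\psi_0=\dots=\psi_{j-1}=0$, then $D^jG=\Phi^{(j)}(\xi^2)+c\,\psi_j\xi+O(\xi^3)$ with $c>0$. Therefore
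$$
\psi_j\doteq (D^jG)'(\alpha). \tag{5}
$$

To compute the right side, put $\delta=\beta-\alpha$ and $s=\delta/(\beta-x)$. Then $s$ increases with $x$, $s(\alpha)=1$, and
$$
(x-\alpha)s=\delta(s-1),\qquad \frac{x}{\beta-x}=\frac{s-1+k}{1-k}.
$$
For any function $f$, it follows that
$$
Df\doteq\frac{x\,f'(x)}{(x-\alpha)(\beta-x)}
\doteq\frac{s^3(s-1+k)}{s-1}\,\frac{\mathrm df}{\mathrm ds}. \tag{6}
$$

*Case $j=0$.* By (5), $\psi_0\doteq G_1=L_0$.

*Case $j=1$.* Now $G'=(x-\alpha)Q$, where $Q=G_2+\frac12G_3(x-\alpha)+\frac16G_4(x-\alpha)^2$. So $DG\doteq S:=xQ/(\beta-x)$, and
$$
\psi_1\doteq S'(\alpha)=\frac{\beta G_2}{\delta^2}+\frac{\alpha G_3}{2\delta}=\frac{\beta L_1}{2\delta^2}.
$$

*Case $j=2$.* The function $S$ is a quadratic polynomial plus $\beta Q(\beta)/(\beta-x)$. Hence $S'=mx+\gamma\delta s^2+\text{const}$, where
$$
m=-\frac{G_4}{3},\qquad \gamma=\frac{\beta Q(\beta)}{\delta^3}=\frac{3G_3+\beta G_4}{6\delta}.
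$$
The last equality uses $L_1=0$, that is, $G_2=-k\delta G_3/2$. Since $S'(\alpha)=0$,
$$
S'=m(x-\alpha)+\gamma\delta(s^2-1)=(x-\alpha)\bigl(m+\gamma s(s+1)\bigr).
$$
By (6), $D^2G$ is a cubic polynomial in $s$:
$$
D^2G\doteq C(s):=(s-1+k)\bigl(m+\gamma s(s+1)\bigr).
$$
Thus $\psi_2\doteq C'(1)=m+(2+3k)\gamma=L_2/(6\delta)$.

*Case $j=3$.* Now $C'(1)=0$, so $\gamma=-m/(2+3k)\doteq G_4$. Since $C$ equals $\gamma(s^3+ks^2)$ plus an affine function,
$$
C'(s)=C'(s)-C'(1)=\gamma(s-1)(3s+3+2k).
$$
By (6),
$$
D^3G\doteq G_4\cdot s^3\,(s-1+k)\,(3s+3+2k).
$$
Each of the last three factors is positive and has positive derivative at $s=1$. Hence $\psi_3\doteq G_4=L_3$. ∎

Since $L_3=-24a\ne0$, Lemmas 3 and 4 prove part (a).

### 3.3. Existence and transversality

Fix $a>0$ and take $A=0$. In place of $(K,d,b)$, use
$$
B=\frac1{a\alpha^2}>1,\qquad \kappa=\frac K\alpha,\qquad N=-\frac b{a\alpha}.
$$
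This is an analytic change of parameters, because $d=p(\alpha)$ and $p'(\alpha)>0$. The conditions $\alpha<K$ and $b>-2\sqrt a$ become $\kappa>1$ and $N<2\sqrt B$. We have
$$
\frac{G(\alpha X)}{a\alpha^4}=X(\kappa-X)(X^2-NX+B).
$$

Up to an additive constant, there is one quartic $G^*$ with leading coefficient $-a$ and $L_0=L_1=L_2=0$. With $e=5/(2B+3)$, it is given by
$$
\frac{G^*(\alpha X)}{a\alpha^4}=-(X-1)^4+\left(\tfrac{10}3-2e\right)(X-1)^3-5(1-e)(X-1)^2 . \tag{7}
$$
Comparing the coefficients of $X^3$, $X$ and $X^2$ shows that $E_\alpha$ has order three exactly when
$$
\kappa+N=\tfrac{22}3-2e,\qquad \kappa B=24-16e,\qquad B+\kappa N=21-11e. \tag{8}
$$

Moreover, $L_j(G)=L_j(G-G^*)$ for $j\le2$, and $L_0,L_1,L_2$ are linear coordinates on cubics modulo constants. So $(L_0,L_1,L_2)$ is an invertible matrix times the vector of differences between the two sides of (8). At a solution, the two maps have the same rank.

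The first two equations of (8) define $\kappa(B)$ and $N(B)$. It remains to find a simple zero of
$$
\varphi(B)=B+\kappa N-21+11e .
$$
This function changes sign on $[6,7]$:

| $B$ | $e$ | $\kappa$ | $N$ | $\varphi$ |
|---|---|---|---|---|
| $6$ | $1/3$ | $28/9$ | $32/9$ | $-22/81$ |
| $7$ | $5/17$ | $328/119$ | $1424/357$ | $9755/42483$ |

On this interval $\frac14<e\le\frac13$. Hence $\frac83\le\kappa<\frac{10}3$ and $\frac{20}3\le\kappa+N<\frac{41}6$. It follows that
$$
0<\kappa(N-\kappa)<\kappa\left(\tfrac{41}6-2\kappa\right)\le4 .
$$
Also $e'=-\frac25e^2\in[-\frac2{45},0)$ and $\kappa'=(-16e'-\kappa)/B>-\kappa/6$. Therefore
$$
\varphi'=1+\kappa'(N-\kappa)+e'(11-2\kappa)>1-\frac46-\frac2{45}\cdot\frac{17}3>0 .
$$

So $\varphi$ has a simple zero in $(6,7)$. It is admissible, since $\kappa>1$ and $N<\frac{25}6<2\sqrt6$. At this point
$$
L_0=L_1=L_2=0,\qquad \det\frac{\partial(L_0,L_1,L_2)}{\partial(K,d,b)}\ne0 .
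$$
The implicit function theorem continues the solution to all small $A$, of either sign.

By Lemma 4 and (4), the triples $(L_j)$, $(\psi_j)$ and $(V_j)$, for $j=0,1,2$, are related by invertible triangular matrices. Hence the unfolding is generic, and $\psi_0,\psi_1,\psi_2$ can be prescribed independently.

We have $\psi_3<0$. Choose successively $\psi_2>0$, $\psi_1<0$ and $\psi_0>0$, each sufficiently small compared with the previous one. Then (4) takes the signs $+,-,+,-$ at four increasing small radii. By Lemma 3 it has exactly three small positive zeros, all simple. They give three hyperbolic limit cycles, of which the inner and outer are stable. This proves Theorem 1. ∎

**Remark (exact examples).** The following admissible parameters have $\alpha=1$ and a weak focus of order three.

| Allee effect | $a$ | $b$ | $d$ | $A+K$ | $AK$ |
|---|---|---|---|---|---|
| strong | $1/6$ | $-2/3$ | $2$ | $8/3$ | $2/3$ |
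| weak | $14/129$ | $-154/387$ | $387/275$ | $16/5$ | $-88/35$ |

Indeed, with $z=x-1$, the polynomial $G/a$ equals, respectively,
$$
-\left(z^2-\tfrac23z-1\right)\left(z^2-2z+3\right),\qquad
-\left(z^2-\tfrac65z-\tfrac{33}7\right)\left(z^2-\tfrac53z+\tfrac{275}{42}\right).
$$
Up to additive constants, these are (7) with $e=\frac13$ and $e=\frac7{30}$.

## 4. Proof of Theorem 2

### The degenerate point

Write $G=\Gamma\rho$, where $\Gamma=x(x-A)(K-x)$ and $\rho=1/p=ax+b+1/x$. At $x_0$,
$$
\rho=b+2\sqrt a>0,\qquad \rho'=0,\qquad \rho''=2/x_0^3,\qquad \rho'''<0 .
$$
Thus
$$
G'(x_0)=\rho\,\Gamma'=\rho\,\bigl[A(2x_0-K)+2Kx_0-3x_0^2\bigr],
$$
which vanishes exactly when $A=A^*$. The condition $1<\ell<\sqrt3$ gives $-K<A^*<x_0<K$. For $A=A^*$ we have, at $x_0$,
$$
\Gamma=\frac{x_0^3(\ell-1)^2}{2-\ell}>0,\qquad
\Gamma''=-\frac{2x_0(\ell^2-3\ell+3)}{2-\ell}<0,
$$
$$
G''=\Gamma''\rho+\Gamma\rho'',\qquad G'''=-6\rho+\Gamma\rho'''<0. \tag{9}
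$$
So $G''(x_0)=0$ exactly when $b+2\sqrt a=\sqrt a\,(\ell-1)^2/(\ell^2-3\ell+3)$. This says $b=b^*$, and shows that $b^*$ is admissible.

With $z=x-x_0$ and $\nu=d(b+2\sqrt a)-1$, we have for all parameters
$$
-H'=\nu+ad\,z^2/x. \tag{10}
$$
We use $(\nu,A,b)$ as parameters in place of $(d,A,b)$.

### The normal form

Put $w=G-y$ in (3). The system becomes
$$
\dot\xi=w,\qquad \dot w=g+Fw,\qquad\text{where}\quad g=-GH_\xi,\quad F=G_\xi-g/G. \tag{11}
$$

At a point with $\nu=0$ and $A=A^*$, take
$$
\xi=\Bigl(-3\int_{x_0}^xGH'\,\mathrm dx\Bigr)^{1/3}.
$$
By (10), this is an analytic coordinate with $\xi'>0$. In it $g=\xi^2$ and $F=x_\xi(0)^2G''(x_0)\,\xi+O(\xi^2)$. So the point is a cusp of order two when $b\neq b^*$.

Now take $b=b^*$ and perturb by $\epsilon$. In the same coordinate, $g$ has a unique critical point $\xi_c(\epsilon)$ near $0$. Substituting $\xi_c+\sigma\xi$ for $\xi$ replaces $g$ in (11) by $\sigma g(\xi_c+\sigma\xi)$. Choose $\sigma>0$ with $\sigma^3g''(\xi_c)=2$. Then
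$$
g=\mu(\epsilon)+\xi^2+O(\epsilon)\xi^3 .
$$
Let $c(\epsilon)$ be the coefficient of $\xi^2$ in $F$, and put
$$
f=F-cg=f_0+f_1\xi+f_3\xi^3+O(\xi^4).
$$
Then $\mu,f_0,f_1$ vanish at $\epsilon=0$, and $\dot w=g\,(1+cw)+fw$.

Define the analytic coordinate $W=w+O(w^2)$ by
$$
\frac{W^2}2=\int_0^w\frac{t\,\mathrm dt}{1+ct},
$$
and multiply the vector field by $W/w>0$. This gives
$$
\dot\xi=W,\qquad \dot W=g+f\,\frac{w}{1+cw}=g+fW+f\cdot O(W^2). \tag{12}
$$
The last term is $O(\epsilon)W^2+O(\xi^3W^2)$, which has the form allowed for $R$.

### The sign of $f_3$

At $\epsilon=0$ we have $G'=\frac12G'''(x_0)z^2-4az^3$. By (10) and (11),
$$
\frac F{\xi^2}=\frac1G\left(-\frac{G'}{H'}-1\right)
=\frac1G\left(\frac{x\left(\frac12G'''(x_0)-4az\right)}{ad}-1\right).
$$
Since $G'(x_0)=0$, the $x$-derivative of this function at $x_0$ is
$$
\frac{\frac12G'''(x_0)-4ax_0}{ad\,G(x_0)},
$$
which is negative by (9). Hence $f_3<0$.

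Put $\theta=(-f_3)^{-1/5}$ and rescale by $\xi=\theta^2X$, $W=\theta^3Y$, $\tau=\theta t$. Then (12) becomes (2), with
$$
(\eta_1,\eta_2,\eta_3)=(\theta^{-4}\mu,\ \theta^{-1}f_0,\ \theta f_1).
$$
At $\epsilon=0$ we obtain $\dot Y=X^2-X^3Y+O(|X,Y|^5)$, a cusp of order three.

### Transversality

At $\epsilon=0$ we have $g(0)=g'(0)=0$, so the variations of $\xi_c$ and $\sigma$ do not affect $\mu$ to first order. Thus (10) gives $\partial_\nu\mu=G(x_0)\,x_\xi(0)>0$.

On the surface $\nu=0$, the function $g$ has a double zero at $x_0$. There $\xi=0$ corresponds to $x=x_0$, and
$$
\mu=0,\qquad f_0=x_\xi\, G'(x_0),\qquad f_1=x_\xi^2\,G''(x_0)+x_{\xi\xi}\,G'(x_0).
$$
Hence $\det(\partial\eta/\partial\epsilon)(0)$ is a nonzero multiple of the Jacobian of $(G'(x_0),G''(x_0))$ with respect to $(A,b)$. Since $\partial_bG=\Gamma$ and $\Gamma'(x_0)=0$, that Jacobian is
$$
\det\begin{pmatrix}\rho(x_0)\,(2x_0-K)&0\\ *&\Gamma''(x_0)\end{pmatrix}\ne0 .
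$$
This proves Theorem 2. ∎

## 5. The nilpotent saddle

The remaining degenerate point of [1] is $(K,0)$, for the boundary values $A=K<1/\sqrt a$ and $d=p(K)$. Its normal form [1, Theorem 5.1] also follows from (3).

Put $k=aK^2$, $m=1/(1-k)$, $q_0=q(K)$ and $\omega=1/(Kp'(K))=mq_0^2/K$. With $x=K(1+t)$, write
$$
U=q/q_0=1+q_1t+q_2t^2,\qquad q_1=(2k+bK)/q_0,\qquad q_2=k/q_0 .
$$
Choose $\xi=t\sqrt U/\omega$. Then $G=-K^2t^2q$ is a constant multiple of $\xi^2$. Multiply (3) by $\lambda=p(K)p'(K)>0$ and set $Y=-\lambda y$. We obtain
$$
\dot\xi=Y+\gamma_1\xi^2,\qquad
\dot Y=Y\lambda H_\xi=Y(\xi+\gamma_2\xi^2+\gamma_3\xi^3+\gamma_4\xi^4+\cdots),
$$
with $\gamma_1=-Kmq_0^2<0$.

Since $\lambda\,\mathrm dH=\omega^{-2}\,t\,\bigl(1-\frac{mt}{1+t}\bigr)\mathrm dt$, all the other coefficients are given by one formula:
$$
\gamma_j=\operatorname{Res}_{t=0}\frac{\lambda\,\mathrm dH}{\xi^{j+1}}
=\omega^{j-1}\,[t^{j-1}]\left(1-\frac{mt}{1+t}\right)U^{-(j+1)/2},\qquad j\ge2 .
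$$
Here $[t^i]$ extracts the coefficient of $t^i$.

In particular $\gamma_2=-\omega(m+\frac32q_1)$. It vanishes exactly when $bK=2(3k^2-4k-1)/(5-3k)$. In that case $q_1=-\frac23m$ and $q_2=\frac13m^2k(5-3k)$, so
$$
\gamma_3=\omega^2(m-2q_2)=\tfrac13(\omega m)^2(6k^2-13k+3),
$$
$$
\gamma_4=\omega^3m\left(\tfrac53m-1-\tfrac{10}3q_2\right)=\tfrac19(\omega m)^3(21k^2-47k+6),
$$
where $\omega m=9(1-k)^2/(K(5-3k)^2)$. These are the coefficients from which [1] reads off the codimension: two if $\gamma_2\ne0$, and three if $\gamma_2=0\ne\gamma_4$.
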